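\documentclass[prd,amsmath,amssymb,notitlepage,nofootinbib]{revtex4-1}

\newcommand{\Nc}{N_{\text{c}}}
\newcommand{\Nf}{N_{\text{f}}}
\newcommand{\MB}{M_{\text{B}}}
\newcommand{\mpi}{m_\pi}
\newcommand{\muI}{\mu_{\text{I}}}
\newcommand{\muq}{\mu_{\text{q}}}
\newcommand{\mq}{m_{\text{q}}}
\newcommand{\HG}{H_{\text{G}}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trs}{\operatorname{Tr_s}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Silver Blaze Window from Chiral Symmetry Breaking\\
       in Large-$\Nc$ Lattice QCD at Any Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

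\begin{abstract}
  We study Hamiltonian lattice QCD with $\Nc$ colors and two dynamical
  staggered quark fields at arbitrary 't~Hooft coupling.  We prove
  that a state with quark number $Q$ lies above the vacuum by at least
  $\mu_*|Q|-CV$, where $V$ is the volume and $C$ does not depend on
  $\Nc$.  The threshold $\mu_*$ is positive whenever chiral symmetry
  is broken, in the sense that chirally symmetric states cost an
  energy density of order $\Nc$.  It is then independent of $\Nc$, of
  $V$, and of the light quark mass $\mq$, whereas $\mpi^2$ is bounded
  by a multiple of $\mq$.  In the 't~Hooft limit, chiral symmetry
  breaking therefore implies $\MB/\Nc\geq\mu_*$ down to $\mq=0$, and
  it implies Silver Blaze behavior in the window
  $\mpi/2<\muq<\mu_*$.  We assume neither quenching nor confinement,
  and we do not expand in the coupling.  The necessary phase
  cancellation comes from a local four-Fermi interaction that Gauss's
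  law separates exactly from the electric energy.
\end{abstract}
\maketitle

\section{Introduction}

At zero temperature QCD stays in its vacuum until the quark chemical
potential $\muq$ reaches the smallest energy per quark of baryonic
matter.  The functional integral hides this fact, because every Dirac
eigenvalue moves as soon as $\muq\neq0$.  Explaining how the
dependence drops out is the Silver Blaze problem~\cite{Cohen:2003kd}.
For $\muq<\mpi/2$ the determinant itself is unchanged on the relevant
gauge fields.  For larger $\muq$ its modulus grows, as it must to
describe pion condensation at isospin chemical potential $\muI=\muq$,
and its phase has to undo the growth exactly.  A recent review
describes this second regime as essentially
unsolved~\cite{Cohen:2026}.

The known results that hold at any coupling stop at the lower edge of
this regime.  QCD inequalities bound the baryon mass $\MB$ by a
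multiple of $\mpi$~\cite{Weingarten,Nussinov}, the strongest form
being $\MB\geq\Nc\mpi/2$~\cite{Detmold}, and they place the baryon
onset at or above the isospin onset~\cite{Cohen:2003ut}.  These
bounds discard the phase, and they are empty in the chiral limit.
Calculations that control the baryon mass or the onset use expansions
about strong coupling and heavy quarks~\cite{Faria,Fromm,Philipsen}.
Ioffe's relation between $\MB$ and the chiral condensate~\cite{Ioffe}
survives the chiral limit, but it is a sum-rule estimate.

Armoni and Fukushima~\cite{AF} approached the problem through the
$\Nf/\Nc$ and $1/\Nc$ expansions.  They attributed the cancellation to
center symmetry and argued that at large $\Nc$ a window separates the
two onsets.  The existence of the window rests on a rough estimate
with constituent quarks and one-gluon exchange, which gives
$\MB/\Nc>\mpi/2$ and a nonzero $\MB/\Nc$ in the chiral limit.  Bound
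states of several baryons were neglected.

In this paper we prove that the window follows from chiral symmetry
breaking, for light quarks on the lattice at any coupling.  Our bound
covers all baryon numbers at once and does not vanish in the chiral
limit.  It is an inequality at finite $\Nc$ with dynamical quarks, so
the ghost quarks that complicate the expansion of Ref.~\cite{AF} do
not appear.

The idea is as follows.  By Gauss's law a fixed part of the electric
energy is an on-site Nambu--Jona-Lasinio interaction, and the rest
still defines a positive measure for the gluons.  Up to an energy
density of $\calO(\Nc^0)$ the interaction can be replaced by a static
mass field.  The chemical potential can lower the energy only where
this field is small or deformed.  We bound the gain by a local measure
of the deformation, and we show that the same measure bounds its cost
from below.

Section~\ref{sec:result} defines the theory and states the theorem,
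and Sec.~\ref{sec:gauss} introduces the mass field.  The cost is
estimated in Secs.~\ref{sec:bag} and \ref{sec:texture}, and the gain in
Sec.~\ref{sec:gain}.  We treat the pion in Sec.~\ref{sec:pion} and
discuss the scope of the result in Sec.~\ref{sec:discussion}.

\section{Bound on the Density Onset}
\label{sec:result}

We use lattice units and a periodic spatial lattice of $V=L^3$ sites,
with $L=6,10,14,\dots$.  Each site carries staggered quarks $\psi_x$
with $\Nc$ colors and two flavors, $u$ and $d$.  The Pauli matrices
$\tau_{1,2,3}$ and $\tau_0=1$ act on flavor, and
$\eps_x=(-1)^{x_1+x_2+x_3}$.  For a one-particle operator $h$ we write
$\hat h=\psi^\dagger h\psi-\frac12\tr h$.  The Kogut--Susskind
Hamiltonian~\cite{KS} with 't~Hooft coupling $\lambda$ is
\begin{equation}
 H=\frac{\lambda}{2\Nc}\sum_\ell \mathbf{E}_\ell^2
  -\frac{2\Nc}{\lambda}\sum_p\re\tr U_p+\hat K+\mq\hat O\;,
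 \qquad O=\eps\tau_3\;,
\label{eq:H}
\end{equation}
and it acts on gauge-invariant (physical) states.  The hopping matrix
is $K_{x,x+j}=K_{x+j,x}^\dagger=-\frac12\eta_j(x)U_{x,x+j}$, with
$\eta_1=1$, $\eta_2=(-1)^{x_1}$, and $\eta_3=(-1)^{x_1+x_2}$.  It
satisfies $\|K\|\leq3$ and $\eps K\eps=-K$.

The sign of a free staggered mass is reversed by a one-site shift, so
the naive continuum limit has four degenerate Dirac flavors.  At
$\mq=0$ the flavor $\SU(2)$ is an exact chiral symmetry, which the
mass breaks to $\mathrm{U}(1)$.  The quark number is $Q=\hat\tau_0$
and the isospin is $I=\hat\tau_3/2$.  The chemical potentials enter as
$-\muq Q$ and $-2\muI I$.  With our choice of mass term the isospin
theory is exactly the phase-quenched theory.

Let $E_0$ be the ground-state energy and $E_Q$ the lowest energy with
quark number $Q$.  We fix a ground state $\Omega$ of definite isospin.
The pion mass $\mpi$ is the lowest excitation energy among the states
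whose isospin differs from that of $\Omega$ by one unit.

We measure chiral symmetry breaking by the invariant square of the
local condensate,
\begin{equation}
 \calS=\frac{1}{4\Nc^2V}\sum_x\sum_{A=0}^3J_{xA}^2\;,\qquad
 J_{xA}=\psi_x^\dagger\tau_A\psi_x-\Nc\,\delta_{A0}\;,\qquad
 \|J_{xA}\|=\Nc\;.
\end{equation}
The usual condensate per color,
$\Sigma=-\langle\hat O\rangle/(2\Nc V)$, obeys
$\Sigma^2\leq\langle\calS\rangle$.  We define the bag constant per
color of the massless theory by
\begin{equation}
 \calB(\sigma)=\inf\Bigl\{\frac{\langle H\rangle-E_0}{\Nc V}\;:\;
  \langle\calS\rangle\leq\sigma^2\Bigr\}\Big|_{\mq=0}\;,
\label{eq:bag}
\end{equation}
where the infimum is over normalized physical states.

\medskip
\noindent\textbf{Theorem.}
\textit{For every $\lambda>0$ there are constants $c,C>0$, depending
only on $\lambda$, such that the following holds for all $\Nc\geq2$
and all $L$ as above.  Let $0<\sigma\leq1$,
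$0<b\leq\min\{\calB(\sigma),\sigma^4\}$, and $0\leq\mq\leq cb$.  Then,
for every $Q$,}
\begin{equation}
 E_Q-E_0\;\geq\;\mu_*|Q|-CV\;,\qquad \mu_*=c\,\sigma^3b\;.
\label{eq:main}
\end{equation}
\textit{If in addition $\mq>0$ and $\Nc\geq C/(\sigma\mq)$, then}
\begin{equation}
 \mpi\;\leq\;8\sqrt{\mq/\sigma}\;.
\label{eq:pion}
\end{equation}

We say that chiral symmetry is broken at large $\Nc$ if, for some
$\sigma>0$, $\calB(\sigma)$ stays above a positive constant for all
large $\Nc$ and $L$.  This means that no chirally symmetric phase is
degenerate with the vacuum at order $\Nc$.  In that case $\sigma$,
$b$, and $\mu_*$ can be chosen independent of $\Nc$, $L$, and $\mq$.

Invariance under the center of the gauge group makes $Q$ a multiple of
$\Nc$.  Hence Eq.~\eqref{eq:main} gives
\begin{equation}
 E_Q-E_0\geq\Bigl(\mu_*-\frac{CV}{\Nc}\Bigr)|Q|\;,\qquad
 \MB\equiv E_{\Nc}-E_0\geq\Nc\mu_*-CV\;.
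\label{eq:MB}
\end{equation}
For $|\muq|<\mu_*-CV/\Nc$ the ground states of $H-\muq Q$ are exactly
those of $H$.  By Eq.~\eqref{eq:pion}, an isospin chemical potential
displaces the vacuum by $|\muI|=4\sqrt{\mq/\sigma}$ at the latest.  In
the 't~Hooft limit the Silver Blaze window thus contains the interval
\begin{equation}
 4\sqrt{\mq/\sigma}\;<\;\muq\;<\;\mu_*\;.
\label{eq:window}
\end{equation}
This interval does not depend on the volume, and it is nonempty for
all sufficiently light quarks.

One may also take $V\to\infty$ first.  Then Eq.~\eqref{eq:main} bounds
the pressure at $|\muq|\leq\mu_*$ by $C=\calO(\Nc^0)$.  The
$\calO(\Nc)$ part of the free energy, which is the order of $F^{(1)}$
in Ref.~\cite{AF}, is therefore independent of $\muq$ in either order
of limits.

In the proof, $c$ and $C$ denote positive constants that depend only on
$\lambda$ and may change from line to line.  We write $\mu$ for $\muq$
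and set
\begin{equation}
 \kappa=\lambda/48\;,\qquad M_0=\kappa\sigma/2\;.
\end{equation}
Since $b\leq\sigma\leq1$, we may assume $\mq\leq\min\{M_0,b/2\}$.

\section{Four-Fermi Interaction from Gauss's Law}
\label{sec:gauss}

We cut each link into two halves $e$ and $e'$, attached to its ends
$x$ and $y$, and write $U_{xy}=W_eW_{e'}^\dagger$ with
$W_e,W_{e'}\in\SU(\Nc)$.  Physical states are invariant under gauge
transformations at the sites and under
$(W_e,W_{e'})\to(W_eg,W_{e'}g)$.  On such states
$\mathbf{E}_e^2=\mathbf{E}_\ell^2$, and the flux
$\mathbf{G}_x=\sum_{e\in x}\mathbf{E}_e$ balances the color charge of
the quarks.  With $\tr T^aT^b=\delta^{ab}/2$, the Fierz identity gives
\begin{equation}
 \mathbf{G}_x^2=\sum_a(\psi_x^\dagger T^a\psi_x)^2
 =\frac{\Nc(\Nc+2)}{4}-\frac14\sum_AJ_{xA}^2-\frac{J_{x0}^2}{2\Nc}\;.
\end{equation}
We add and subtract $(\kappa/\Nc)\sum_x\mathbf{G}_x^2$.  On physical
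states this yields the exact identity
\begin{align}
 H&=\HG+\hat K+\mq\hat O-\frac{\kappa}{4\Nc}\sum_{x,A}J_{xA}^2-\rho\;,
\label{eq:split}\\
 \HG&=\frac{\lambda}{4\Nc}\sum_e\mathbf{E}_e^2
  -\frac{\kappa}{\Nc}\sum_x\mathbf{G}_x^2
  -\frac{2\Nc}{\lambda}\sum_p\re\tr U_p+\frac{\kappa(\Nc+2)V}{4}\;,
\end{align}
where $\rho=\kappa\sum_xJ_{x0}^2/(2\Nc^2)$ lies between $0$ and
$\kappa V/2$.

Six half-links meet at a site, so the Schwarz inequality gives
$\mathbf{G}_x^2\leq6\sum_{e\in x}\mathbf{E}_e^2$ as quadratic forms in
the first derivatives.  The electric part of $\HG$ therefore lies
between $1/2$ and $1$ times the original one.  Thus $\HG$ is a real
elliptic operator, and its Feynman--Kac measure $d\nu$ on continuous
gluon paths is positive.

\medskip
\noindent\textit{Static mass field.}
Let $\Phi_x=\mq\tau_3+\eps_x\sum_A\varphi_{xA}\tau_A$ with real
$\varphi_{xA}$, and define
\begin{equation}
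 H[\Phi]=\HG+\hat K+\widehat{\eps\Phi}+\calV(\Phi)\;,\qquad
 \calV(\Phi)=\frac{\Nc}{2\kappa}\sum_x\tr(\Phi_x-\mq\tau_3)^2\;.
\end{equation}
Traces of flavor matrices run over flavor only.  On physical states,
\begin{equation}
 H[\Phi]=H+\rho+\frac{\Nc}{\kappa}\sum_{x,A}
  \Bigl(\varphi_{xA}+\frac{\kappa J_{xA}}{2\Nc}\Bigr)^2\;\geq\;H\;.
\label{eq:square}
\end{equation}
Let $E(\Phi,\mu)$ be the lowest eigenvalue of $H[\Phi]-\mu Q$ on all
states, physical or not.  Equation~\eqref{eq:square} has the converse
\begin{equation}
 E_Q-\mu Q\;\geq\;\min_{|\varphi_{xA}|\leq\kappa/2}E(\Phi,\mu)-CV\;,
\label{eq:meanfield}
\end{equation}
which is a version of the approximating-Hamiltonian
method~\cite{Bogolyubov}.

To prove it, drop $\rho$ and the gauge constraint from
Eq.~\eqref{eq:split}, and linearize the $4V$ squares one at a time.
Let $J=J_{xA}$, and write the operator at a given step as
$H'-\kappa J^2/4\Nc$.  The only terms of $H'$ that fail to commute
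with $J$ are bilinears touching $x$, which have bounded coefficients,
and the other squares at $x$.  Hence $\|[J,[J,H']]\|\leq C\Nc$.  Put
\begin{equation}
 \gamma_y=(2\pi\Nc)^{-1/4}e^{-(J-y)^2/4\Nc}\;,\qquad
 \int dy\,\gamma_y^2=1\;,\qquad \int dy\,\gamma_y^2(J-y)^2=\Nc\;.
\end{equation}
The operator $\int dy\,\gamma_yH'\gamma_y$ is the average of
$e^{i\theta J}H'e^{-i\theta J}$ over a centered Gaussian $\theta$ of
variance $1/4\Nc$, so it differs from $H'$ by at most $C$ in norm.
Let $\bar y$ be the point of $[-\Nc,\Nc]$ nearest to $y$, and let
$\varphi=-\kappa\bar y/2\Nc$.  Since $(J-\bar y)^2\leq(J-y)^2$,
\begin{equation}
 H'-\frac{\kappa J^2}{4\Nc}\;\geq\;\int dy\,\gamma_y
 \Bigl(H'+\varphi J+\frac{\Nc\varphi^2}{\kappa}\Bigr)\gamma_y-C\;.
\end{equation}
Each step thus loses at most $C$ in the lowest eigenvalue, which proves
Eq.~\eqref{eq:meanfield}.

Equation~\eqref{eq:main} is now reduced to the claim
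\begin{equation}
 E(\Phi,\mu)\geq E_0\qquad\text{for }|\mu|\leq\mu_*
 \text{ and }\|\Phi_x\|\leq1+2\kappa\;.
\label{eq:goal}
\end{equation}
By continuity we may assume that no $\Phi_x$ is zero.

\medskip
\noindent\textit{Functional integral.}
For a continuous Hermitian one-particle Hamiltonian $h(t)$ on
$[0,\beta]$, let $D=\eps(\partial_t+h)$ act on antiperiodic functions.
The quark determinant is
\begin{equation}
 Z[D]=\Tr\,\mathrm{T}e^{-\int\hat h\,dt}
  =e^{\frac12\int\tr h\,dt}\det\bigl(1+\mathrm{T}e^{-\int h\,dt}\bigr)\;.
\label{eq:Z}
\end{equation}
With the anti-Hermitian operator $\calD=\eps(\partial_t+K(t))$ we have
\begin{equation}
 \Tr e^{-\beta(H[\Phi]-\mu Q)}
 =e^{-\beta\calV(\Phi)}\int d\nu\;Z[\calD+\Phi-\mu\eps]\;.
\label{eq:FK}
\end{equation}
Upper bounds on $|Z|$ become lower bounds on $E(\Phi,\mu)$ as
$\beta\to\infty$.

The replacement $h\to-h$ turns the ordered exponential into the
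inverse of its adjoint, and so turns $Z$ into $Z^*$.  This remains true
when a gauge transformation is inserted in the trace.  For a scalar
field $M_x\geq0$ we have $K-\eps M=-\eps(K+\eps M)\eps$.  The two
flavors then give conjugate factors, and
\begin{equation}
 Z[\calD+M\tau_3]=\bigl|Z[\calD+M]\bigr|\geq0\;.
\label{eq:positive}
\end{equation}
Likewise $\Tr(g\,e^{-\beta H[M\tau_3]})\geq0$ for every gauge
transformation $g$ at the sites and the link midpoints.  Projecting
with characters, we see that the trace over the sector of a
representation of dimension $d$ is at most $d^2$ times the physical
trace.  Hence $H[M\tau_3]$ has a physical ground state, and
Eq.~\eqref{eq:square} gives
\begin{equation}
 E(M)\equiv E(M\tau_3,0)\;\geq\;E_0\;.
\label{eq:EM}
\end{equation}

\section{Energy Cost of Chirally Restored Sites}
\label{sec:bag}

Call a site \textit{low} if $M_x<M_0$, and let $\calN$ be the number of
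low sites.  We show that
\begin{equation}
 E(M)\;\geq\;E_0+c\,b\,\Nc\,\calN\;.
\label{eq:low}
\end{equation}

First take a constant field $M_x=a\leq M_0$, and denote its energy by
$\bar E(a)$.  Evaluate Eq.~\eqref{eq:square} in a physical ground state
of $H[a\tau_3]$.  The triangle inequality gives
\begin{equation}
 \bar E(a)\geq\langle H\rangle+\frac{\Nc V}{\kappa}
 \Bigl(\kappa\sqrt{\langle\calS\rangle}-|a-\mq|\Bigr)^2\;.
\end{equation}
If $\langle\calS\rangle>\sigma^2$, the last term is at least
$\Nc V\kappa\sigma^2/4$, because $|a-\mq|\leq M_0$.  Otherwise
Eq.~\eqref{eq:bag} and $\|\hat O\|=\Nc V$ give
$\langle H\rangle\geq E_0|_{\mq=0}+\Nc V(b-\mq)$.  The function
$E_0(\mq)$ is concave and even, so it is largest at $\mq=0$.  In both
cases
\begin{equation}
 \bar E(a)\geq E_0+c\,b\,\Nc V\qquad(0\leq a\leq M_0)\;.
\label{eq:uniform}
\end{equation}
This is the only place where the bag constant is used.

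We pass from constant fields to single sites by reflection positivity,
following its use for lattice fermions in Refs.~\cite{Lieb,MN,GK}.  We
need the following inequality~\cite{DLS,KLS}.  Let $\Theta$ be an
antiunitary map between two Hilbert spaces, and let $E(A,B)$ be the
lowest eigenvalue of
\begin{equation}
 A\otimes1+1\otimes\Theta B\Theta^{-1}
 -\sum_i\bigl(F_i\otimes\Theta F_i\Theta^{-1}+\text{h.c.}\bigr)\;,
\label{eq:RPform}
\end{equation}
where $A$ and $B$ are bounded below with discrete spectrum and the
$F_i$ are bounded.  Then $2E(A,B)\geq E(A,A)+E(B,B)$.  (One regards the
ground state as a Hilbert--Schmidt operator $\Psi$ and uses
$|\Psi^\dagger|$ and $|\Psi|$ as trial states.)

Cut the torus into equal halves by a pair of planes that bisect links,
and let $r$ be the reflection.  Up to $\psi_x\to\pm\psi_x$, the signs
$\eta$ are determined by their products around plaquettes, which are
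$-1$, and along straight cycles, which are $+1$.  Since $L/2$ is odd,
we may take $\eta=+1$ on all cut links and opposite signs on mirror
pairs of links.

Let $P_{\rm L}$ be the fermion parity of the left half.  Write
$\psi_y=P_{\rm L}\otimes\psi'_y$ on the right, and
$\tilde\psi_x^\dagger=\psi_x^\dagger P_{\rm L}$ on the left.  Both sets
obey canonical anticommutation relations.  Let $\Theta$ reflect and
conjugate gluon wave functions and send $\tilde\psi_x^\dagger$ to
$\psi'_{rx}$.  It preserves the gluonic terms, reverses the sign of
hopping terms, and sends $\eps_xJ_{x3}$ to $\eps_{rx}J_{rx,3}$.  It
therefore maps the left part of $H[M\tau_3]$ to the right part with
the reflected field $M$.

The remaining terms are those of the cut links and plaquettes.  They
have the form in Eq.~\eqref{eq:RPform}.  For a link the $F_i$ are
proportional to the components of $\tilde\psi_x^\dagger W_e$.  For a
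plaquette they are proportional to the matrix elements of its left
half.

The inequality says that $E(M)$ is at least the mean of the energies of
the two reflected fields.  The same is then true of
$E(M)-V^{-1}\sum_x\bar E(M_x)$.  Minimize this quantity over fields
with values in a given finite set.  Every reflection of a minimizer is
a minimizer, and repeated reflections produce a constant field, for
which the quantity vanishes.  This gives the chessboard
bound~\cite{FILS}
\begin{equation}
 E(M)\;\geq\;\frac1V\sum_x\bar E(M_x)\;.
\label{eq:chess}
\end{equation}
Together with Eqs.~\eqref{eq:EM} and \eqref{eq:uniform}, it proves
Eq.~\eqref{eq:low}.

\section{Energy Cost of Chiral Textures}
\label{sec:texture}

For a general mass field define
\begin{equation}
 M_x=\bigl(\tfrac12\tr\Phi_x^2\bigr)^{1/2}\;,\qquad
 n_x=\Phi_x/M_x\;,\qquad \tr n_x^2=2\;.
\end{equation}
Since $\tr\tau_3\Phi_x\leq2M_x$, we have
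$\calV(\Phi)\geq\calV(M\tau_3)$.  Call a site \textit{regular} if
neither it nor any of its neighbors is low.  We measure the deformation
of $\Phi$ by
\begin{equation}
 \calR={\sum_x}'\tr(n_x^2-1)^2
   +{\sum_{\langle xy\rangle}}'\tr(n_x-n_y)^2\;,
\end{equation}
where the primes restrict the sums to regular sites.  We show that
\begin{equation}
 E(\Phi,0)\;\geq\;E(M)+c\,M_0^4\,\Nc\,\calR\;.
\label{eq:texture}
\end{equation}

\medskip
\noindent\textit{A determinant identity.}
Let $D$ and $D_0$ be as in Eq.~\eqref{eq:Z}, with $D_0$ invertible.
The operator $Y=(D-D_0)D_0^{-1}$ is Hilbert--Schmidt, and
\begin{equation}
 Z[D]=Z[D_0]\,e^{\Trs Y}\,{\det}_2(1+Y)\;,\qquad
 {\det}_2(1+Y)=\det\bigl[(1+Y)e^{-Y}\bigr]\;.
\end{equation}
Here $\Trs$ is the time integral of the trace of the kernel, averaged
over the two equal-time limits.  To check the formula, note that along
$D_v=D_0+v(D-D_0)$ both sides are entire in $v$ and have logarithmic
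derivative $\Trs[(D-D_0)D_v^{-1}]$.  The product rule
${\det}_2[(1+A)(1+B)]={\det}_2(1+A)\,{\det}_2(1+B)\,e^{-\Tr AB}$
\cite{Simon} now gives
\begin{equation}
 \ln\biggl|\frac{Z[D]}{Z[D_0]}\biggr|
 =\re\Trs Y+\frac12\|Y\|_2^2-\frac12\Tr\zeta(X)\;,
\label{eq:det}
\end{equation}
where $X=Y+Y^\dagger+Y^\dagger Y$, $\zeta(x)=x-\ln(1+x)\geq0$, and
$\|\cdot\|_2$ is the Hilbert--Schmidt norm.  We may first conjugate $Y$
by any invertible static on-site matrix, since this changes neither
$\Trs Y$ nor ${\det}_2(1+Y)$.

Take $D=\calD+\Phi$ and $D_0=\calD+M$, and conjugate by $M^{-1/2}$.
Then $Y=(n-1)\tilde R$, where
$\tilde R=(M^{-1/2}\calD M^{-1/2}+1)^{-1}$.  Because $\calD$ is
anti-Hermitian, $\tilde R+\tilde R^\dagger=2\tilde R\tilde R^\dagger$.
The first two terms of Eq.~\eqref{eq:det} therefore add up to
$\frac12\Tr[(n^2-1)\tilde R\tilde R^\dagger]$.  This vanishes, since
$\tilde R$ acts trivially on flavor and $\tr n_x^2=2$.  For every gluon
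path we obtain
\begin{equation}
 \bigl|Z[\calD+\Phi]\bigr|=Z[\calD+M\tau_3]\;e^{-\frac12\Tr\zeta(X)}\;,
\label{eq:rms}
\end{equation}
with
\begin{equation}
 X=\tilde R^\dagger M^{-1/2}BM^{-1/2}\tilde R\;,\qquad
 B=M(n^2-1)+[n,\eps K]\;.
\end{equation}
Related concavity arguments for static hopping appear in
Refs.~\cite{KL,BLS}.  Here we need the exact remainder, for
time-dependent gauge fields.

\medskip
\noindent\textit{Lower bound on the remainder.}
Put $t_0=1/(8\lambda)$ and let $\beta$ be a multiple of $t_0$.  Let
$\chi(t)=\sqrt{2/t_0}\sin(\pi t/t_0)$ on $[0,t_0]$.  Let $P$ project
onto the functions that live on regular sites and are proportional to
$\chi(t-kt_0)$ on each interval $[kt_0,(k+1)t_0]$.  The range of
$(\calD+M)P$ avoids the low sites.  So, for a large enough constant
$C_1$, the operator
\begin{equation}
 T=(M_0/C_1)^{1/2}\,M^{-1/2}(\calD+M)P
\end{equation}
has norm at most one, and so does $T^\dagger XT=(M_0/C_1)PBP$.

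The function $\zeta$ is convex and nonnegative, with $\zeta(0)=0$.
Jensen's inequality in an eigenbasis of $T^\dagger XT$ then gives
$\Tr\zeta(X)\geq\Tr\zeta(T^\dagger XT)$.  Also $\zeta(x)\geq x^2/4$ for
$|x|\leq1$.  With $\alpha=M_0^2/(8C_1^2)$ we find
\begin{equation}
 \frac12\Tr\zeta(X)\geq\alpha\|PBP\|_2^2\geq
 \sum_k\Bigl(\Nc{\sum_x}'a_x+{\sum_\ell}'a_\ell\|\bar U_{\ell k}\|_2^2\Bigr)\;,
\label{eq:slack}
\end{equation}
where, for $\ell=\langle xy\rangle$,
\begin{equation}
 a_x=\alpha M_0^2\tr(n_x^2-1)^2\;,\quad
 a_\ell=\frac\alpha2\tr(n_x-n_y)^2\;,\quad
 \bar U_{\ell k}=\int_0^{t_0}\!dt\,\chi(t)^2\,U_\ell(kt_0+t)\;.
\end{equation}
We take $C_1$ large enough that $a_\ell\leq1$.  Since
$\|U_\ell\|_2^2=\Nc$,
\begin{equation}
 \|\bar U_{\ell k}\|_2^2\geq\frac{\Nc}{2}-\int_0^{t_0}dt\,\chi(t)^2\,
 \|U_\ell(kt_0+t)-U_\ell(kt_0)\|_2^2\;.
\label{eq:Ubar}
\end{equation}

\medskip
\noindent\textit{Average over the gluons.}
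It remains to show that the links change little in a time $t_0$.  We
use Davies' method~\cite{Davies}, which needs no information about the
gluon vacuum.  Insert Eqs.~\eqref{eq:rms}--\eqref{eq:Ubar} into
Eq.~\eqref{eq:FK}.  By Jensen's inequality the average
$\int dt\,\chi^2$ can be moved out of the exponent, so it is enough to
bound, uniformly in $t\in[0,t_0]$,
\begin{equation}
 e^{-\beta\calV(M\tau_3)}\int d\nu\,Z[\calD+M\tau_3]\,
 e^{\sum_{k,\ell}a_\ell\|U_\ell(kt_0+t)-U_\ell(kt_0)\|_2^2}
 =\Tr\bigl(S_t\,e^{-(t_0-t)H_M}\bigr)^{\beta/t_0}\;.
\label{eq:wild}
\end{equation}
Here $H_M=H[M\tau_3]$.  The operator $S_t$ is the average of
$e^{f}e^{-tH_M}e^{-f}$, where
$f=2\sum_\ell\sqrt{a_\ell}\,\re\tr A_\ell^\dagger U_\ell$ and the
$A_\ell$ are complex $\Nc\times\Nc$ matrices with normalized Gaussian
weight $e^{-\|A_\ell\|_2^2}$.

The Hermitian part of $e^fH_Me^{-f}$ is $H_M-\Gamma$, where $\Gamma$ is
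the electric quadratic form of $\HG$ evaluated on the gradient of $f$.
Thus
\begin{equation}
 \Gamma\leq\frac{\lambda}{4\Nc}\sum_e|\nabla_ef|^2
 \leq\frac{\lambda}{\Nc}\sum_\ell a_\ell\|A_\ell\|_2^2\;,\qquad
 \|e^{f}e^{-tH_M}e^{-f}\|\leq e^{-tE(M)+t\sup\Gamma}\;.
\end{equation}
The Gaussian integral gives
\begin{equation}
 \|S_t\|\leq e^{-tE(M)}\prod_\ell
 \Bigl(1-\frac{t\lambda a_\ell}{\Nc}\Bigr)^{-\Nc^2}
 \leq\exp\Bigl(-tE(M)+\frac{\Nc}{4}\sum_\ell a_\ell\Bigr)\;.
\end{equation}
In Eq.~\eqref{eq:wild} we estimate one factor in trace norm, which is
bounded uniformly in $t$ and $\beta$, and the others in operator norm.
The fluctuations then cancel at most half of the term $\Nc/2$ in
Eq.~\eqref{eq:Ubar}.  Letting $\beta\to\infty$, we obtain
\begin{equation}
 E(\Phi,0)\geq E(M)+\frac{\Nc}{t_0}
 \Bigl({\sum_x}'a_x+\frac14{\sum_\ell}'a_\ell\Bigr)\;,
\end{equation}
which proves Eq.~\eqref{eq:texture}.  With Eq.~\eqref{eq:low} and
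$b\leq\sigma^4$, the total cost is
\begin{equation}
 E(\Phi,0)\;\geq\;E_0+c\,b\,\Nc\,(\calR+\calN)\;.
\label{eq:cost}
\end{equation}

\section{Energy Gain from the Chemical Potential}
\label{sec:gain}

We now prove that, for $|\mu|\leq M_0/2$,
\begin{equation}
 E(\Phi,\mu)\;\geq\;E_0-C\,M_0^{-2}\,\Nc\,(\calR+\calN)\;.
\label{eq:gain}
\end{equation}
The point is that no term proportional to the volume appears.

We compare with a Dirac operator that follows the local chiral
orientation and has a gap on every gluon path.  Let
$s_x=\operatorname{sgn}\Phi_x$, with $\operatorname{sgn}0=1$, and put
\begin{equation}
 M'_x=\max\{M_x,M_0\}\;,\qquad \Delta_x=|\Phi_x|-M'_x\;,\qquad
 \calD_{\parallel}=\tfrac12(\calD+s\calD s)\;,\qquad
 \calD_{\perp}=\tfrac12(\calD-s\calD s)\;.
\end{equation}
The operator $\calD_\parallel$ commutes with $s$.  The operator
$\calD_\perp$ anticommutes with $s$ and contains only hopping, with
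flavor factor $(1-s_xs_y)/2$.  We split
\begin{equation}
 \calD+\Phi-\mu\eps=D_1(\mu)+\calD_\perp+s\Delta\;,\qquad
 D_1(z)=\calD_\parallel+M's-z\eps\;.
\end{equation}
The size of the perturbation is controlled by
\begin{equation}
 \calR'=\sum_x\tr\Delta_x^2+\sum_{\langle xy\rangle}\tr(s_x-s_y)^2
 \;\leq\;C(\calR+\calN)\;.
\label{eq:Rprime}
\end{equation}
Indeed, on regular sites $\Delta=M(|n|-1)$ and
$(s-n)^2=(|n|-1)^2\leq(n^2-1)^2$.  There are at most $7\calN$ other
sites, and each contributes a bounded amount.

\medskip
\noindent\textit{The comparison operator.}
The Hermitian part of $sD_1(z)$ is $M'-(\re z)s\eps$.  As in the
Vafa--Witten bound~\cite{VW}, it follows that
\begin{equation}
 \|D_1(z)^{-1}\|\leq(M_0-|\re z|)^{-1}\qquad(|\re z|<M_0)\;.
\end{equation}
For any static on-site matrix $w$, the function $\Trs[wD_1(z)^{-1}]$
is holomorphic in this strip.  It has period $2\pi i/\beta$, as
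conjugation by $e^{2\pi it/\beta}$ shows.  The resolvent identity
around $\eps\partial_t+1$ shows that it is $\calO(\beta)$ for
$|\re z|\leq3M_0/4$.  Its Fourier series is therefore constant on
$|\re z|\leq M_0/2$, up to $\calO(\beta e^{-\beta M_0/4})$.  These
errors may depend on $\Nc$, $V$, and $M_0$, but they are uniform in the
gluon path.

For $w=-\eps$ this function is $\partial_z\ln Z[D_1(z)]$.  Its constant
term is $\beta q$, where $q$ is the winding number of $Z[D_1(z)]$ over
one period.  The gap persists when the hopping is scaled to zero, so
$q$ equals its value for decoupled sites,
$q=-\frac12\Nc\sum_x\eps_x\tr s_x$.  Pair the sites along disjoint
links, and use $2|\tr s_x-\tr s_y|\leq\tr(s_x-s_y)^2$, which holds for
Hermitian matrices that square to one.  This gives
\begin{equation}
 \ln|Z[D_1(\mu)]|=\ln|Z[D_1(0)]|+\beta\mu q+o(\beta)\;,\qquad
 |q|\leq\Nc\calR'/4\;.
\label{eq:charge}
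\end{equation}

We also need a Hilbert--Schmidt estimate.  Let
$R_\parallel=(\calD_\parallel+M')^{-1}$ and $R=(\calD+M')^{-1}$, and
let $G$ be any of $R_\parallel$, $R$, and $D_1(\mu)^{-1}$.  Then
$\|G\|\leq2/M_0$, and $G^{-1}$ differs from $\eps\partial_t+1$ by an
operator of norm at most $C$.  So $G$ is $(\eps\partial_t+1)^{-1}$
times an operator of norm at most $C/M_0$.  The equal-time kernel of
$(1-\partial_t^2)^{-1}$ is at most $1/2$, and hence
\begin{equation}
 \|\calD_\perp G\|_2^2+\|\Delta G\|_2^2\leq C\,\delta\;,\qquad
 \delta\equiv M_0^{-2}\Nc\,\beta\,\calR'\;.
\label{eq:HS}
\end{equation}

\medskip
\noindent\textit{The full determinant.}
Apply Eq.~\eqref{eq:det} with $D_0=D_1(\mu)$, and drop its last term.
The term linear in $\calD_\perp$ vanishes, because $\calD_\perp$
anticommutes with $s$ while $D_1$ commutes with it.  The term linear in
$s\Delta$ is independent of $\mu$ up to $o(\beta)$, as shown above.  At
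$\mu=0$ we can reverse the sign of the mass in the block $s=-1$, which
only conjugates the determinant and the trace of that block.  With
Eqs.~\eqref{eq:charge} and \eqref{eq:HS} we get
\begin{equation}
 \ln|Z[\calD+\Phi-\mu\eps]|\leq\ln|Z[\calD_\parallel+M']|
 +\re\Trs(\Delta R_\parallel)+C\delta+o(\beta)\;.
\end{equation}
We now restore the full hopping, using
$R_\parallel-R=R_\parallel\calD_\perp R$ and
$\Trs(\calD_\perp R_\parallel)=0$.  Equation~\eqref{eq:det} with
$D_0=\calD+M'$, Eq.~\eqref{eq:HS}, and the Schwarz inequality give
\begin{align}
 \ln\biggl|\frac{Z[\calD_\parallel+M']}{Z[\calD+M']}\biggr|
 &\leq\re\Tr(\calD_\perp R_\parallel\calD_\perp R)
  +\frac12\|\calD_\perp R\|_2^2\leq C\delta\;,\\
 \re\Trs(\Delta R_\parallel)&\leq\re\Trs(\Delta R)+C\delta
  =\Tr(\Delta R^\dagger M'R)+C\delta\leq C\delta\;.
\end{align}
In the last step $R^\dagger M'R$ is positive and trivial in flavor,
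while $\tr\Delta_x=\tr|\Phi_x|-2M'_x\leq0$.  By
Eq.~\eqref{eq:positive}, therefore,
\begin{equation}
 |Z[\calD+\Phi-\mu\eps]|\leq Z[\calD+M'\tau_3]\;e^{C\delta+o(\beta)}\;.
\end{equation}
Moreover $\calV(M'\tau_3)\leq\calV(\Phi)+\Nc M_0^2\calN/\kappa$, and
$E(M')\geq E_0$.  Integrating over the gluons and using
Eq.~\eqref{eq:Rprime} proves Eq.~\eqref{eq:gain}.

\medskip
\noindent\textit{Balance of cost and gain.}
The lowest eigenvalue $E(\Phi,\mu)$ is concave in $\mu$.  For
$|\mu|=\theta M_0/2$ with $0\leq\theta\leq1$, Eqs.~\eqref{eq:cost} and
\eqref{eq:gain} give
\begin{equation}
 E(\Phi,\mu)-E_0\geq
 \bigl[(1-\theta)\,c\,b-\theta\,CM_0^{-2}\bigr]\,\Nc(\calR+\calN)\;.
\end{equation}
The bracket is nonnegative when $\theta$ is below a small multiple of
$bM_0^2$, that is, for $|\mu|\leq c\,\sigma^3b$.  This proves
Eq.~\eqref{eq:goal}, and with it Eq.~\eqref{eq:main}.

\section{Upper Bound on the Pion Mass}
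\label{sec:pion}

We first show that the bag constant forces a condensate.  At $\mq=0$,
Eqs.~\eqref{eq:meanfield}, \eqref{eq:texture}, and \eqref{eq:chess}
provide a constant field $a$ with $\bar E(a)\leq E_0+CV$.  The
condition $\Nc\geq C/(\sigma\mq)$ makes $b\Nc$ large, so
Eq.~\eqref{eq:uniform} forces $a>M_0$.  The operator $H[a\tau_3]$
depends on $\mq$ only through $\calV$.  Hence Eq.~\eqref{eq:EM} gives
\begin{equation}
 E_0(\mq)\leq E_0(0)+CV+\frac{\Nc V}{\kappa}(\mq^2-2a\mq)
 \leq E_0(0)+CV-\frac{\sigma\mq}{2}\Nc V\;.
\end{equation}
Using $\Omega$ as a trial state for the massless theory gives
$E_0(0)\leq E_0(\mq)+2\mq\Nc V\Sigma$, where $\Sigma$ is the condensate
in $\Omega$.  Therefore
\begin{equation}
 \Sigma\geq\frac\sigma4-\frac{C}{2\mq\Nc}\geq\frac\sigma8\;.
\end{equation}

The rest is a sum-rule argument familiar from
antiferromagnets~\cite{Stringari}.  The operators $A_1=\hat\tau_1$ and
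$A_2=\widehat{\eps\tau_2}$ change the isospin by one unit, and
$[A_1,A_2]=2i\hat O$.  Thus
$2\Nc V\Sigma\leq\|A_1\Omega\|\,\|A_2\Omega\|$.  By the definition of
$\mpi$,
\begin{align}
 \mpi\|A_1\Omega\|^2&\leq\tfrac12\langle[A_1,[H,A_1]]\rangle
  =4\mq\Nc V\Sigma\;,\\
 \mpi\|A_2\Omega\|^2&\leq\tfrac12\langle[A_2,[H,A_2]]\rangle
  =-2\langle\hat K+\mq\hat O\rangle\leq8\Nc V\;,
\end{align}
where we used $\|\hat K\|\leq3\Nc V$ and $\mq\leq1$.  Multiplying these
bounds gives $\mpi^2\leq8\mq/\Sigma\leq64\mq/\sigma$.  This is
Eq.~\eqref{eq:pion}, and the proof of the theorem is complete.

\section{Discussions and Conclusions}
\label{sec:discussion}

We have shown that, at any lattice coupling and large $\Nc$, chiral
symmetry breaking makes every baryonic state massive while the pion
becomes massless.  For light quarks this establishes the window
proposed in Ref.~\cite{AF}.  It also gives a lower bound on the baryon
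onset that stays finite where the bounds of
Refs.~\cite{Cohen:2003ut,Detmold} vanish.

The proof shows where the phase of the determinant is needed.  The term
$\mathbf{G}_x^2$ in the electric energy generates random gauge
rotations, which the quarks feel as white noise in $A_0$.  We average
over this noise exactly in Eq.~\eqref{eq:split}.  After that average,
the modulus of the determinant is enough to show that the
$\calO(\Nc)$ free energy does not depend on $\muq$.  Phase quenching
takes the modulus before the average.  The argument of
Sec.~\ref{sec:gain} does not extend to $\muI$, because $\tau_3$ does
not commute with the local orientation $s_x$.  This is the freedom that
pion condensation exploits.

The theorem is an unconditional inequality, but it is useful only when
the bag constant is positive.  This condition can be checked directly
at strong coupling.  The ground state of $\HG$, with energy
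$E_{\rm G}$, is unique and positive, hence gauge invariant.  Combine it
with $u$ quarks filling the odd sites and $d$ quarks filling the even
sites.  At $\mq=0$, Eq.~\eqref{eq:split} then gives
$E_0\leq E_{\rm G}-\kappa\Nc V/4$.  The same equation bounds the energy
of any state with $\langle\calS\rangle\leq\sigma^2$ from below, and we
find
\begin{equation}
 \calB(\sigma)\geq\kappa\Bigl(\frac14-\sigma^2\Bigr)-3-\frac{\kappa}{2\Nc}\;.
\end{equation}
So for $\lambda>576$ the window~\eqref{eq:window} exists without any
assumption.  At weaker coupling, chiral symmetry breaking is a
hypothesis that we have not proved.

If one also adopts the large-$\Nc$ quenching assumed in Ref.~\cite{AF},
the bag constant is no longer a separate input.  For constant mass
fields, quenching replaces the logarithm of the average of $Z$ by the
average of $\ln Z$.  At $\mq=0$ this gives
\begin{equation}
 \frac{\bar E(a)}{\Nc V}=\text{const}+\frac{a^2}{\kappa}
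 -\frac{\langle\Tr\ln(a^2-\calD^2)\rangle}{2\Nc\beta V}\;.
\end{equation}
Since $-\calD^2\leq-2\partial_t^2+18$, the second derivative with
respect to $a^2$ is at least $c$ in the range of interest.  The minimum
lies at the constituent mass $a=\kappa\Sigma$, where $\Sigma$ is the
condensate in the chiral limit.  Equation~\eqref{eq:uniform} then holds
with $\sigma=\Sigma$ and $b=c\Sigma^4$.  Under this extra assumption
our result takes the form $\MB/\Nc\geq c\,\Sigma^7$.

Several limitations remain.  The threshold $\mu_*$ is a lower bound and
does not locate the onset.  Because the interaction that we extract is
local on the lattice scale, $\mu_*$ is not expected to stay finite in
physical units in the continuum limit.  Exact $\muq$-independence
requires $\Nc$ large compared with $V/\mu_*$, and at fixed $\Nc$ in
infinite volume we control only the $\calO(\Nc)$ term.  Some error term
in Eq.~\eqref{eq:main} is unavoidable, since the theorem includes
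$\Nc=2$, where baryons are degenerate with pions.  Extending the result
to $\Nc=3$ will require control of the fluctuations of the mass field
that we have bounded by $CV$.

\end{document}
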